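\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\ke}{{\mathcal E}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kx}{{\mathcal X}}
\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\pt}{{\rm pt}}

\begin{document}
\title{C\u{a}ld\u{a}raru's conjecture by induction on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

This note gives a simpler proof of the derived Torelli theorem for
twisted K3 surfaces. The theorem was conjectured by
C\u{a}ld\u{a}raru \cite{Cal} and established by Huybrechts and
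Stellari \cite{HS2} in the following form.

\begin{theorem}\label{main}
Let $X,X'$ be complex projective K3 surfaces, and let
$B\in H^2(X,\IQ)$ and $B'\in H^2(X',\IQ)$ have Brauer classes
$\alpha_B$ and $\alpha_{B'}$. Every Hodge isometry
$$g:\widetilde H(X,B,\IZ)\cong\widetilde H(X',B',\IZ)$$
preserving the orientation of the positive directions is of the form
$\Phi_*^{B,B'}$ for a Fourier--Mukai equivalence
$\Phi:\Db(X,\alpha_B)\cong\Db(X',\alpha_{B'})$.
\end{theorem}

The argument in \cite{HS2} is a reduction to Yoshioka's theorem that
certain moduli spaces of twisted sheaves are non-empty \cite{Y3}, and
that theorem carries the difficulty. We do not assume it. We prove the
following version of it, with semistability as defined in
Section \ref{Exas}.

\begin{theorem}\label{exist}
Let $X$ be a K3 surface with an ample class $H$, let $B\in H^2(X,\IQ)$,
and let $r$ be the least positive integer such that $re^B$ is
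integral. Then there is an $H$-semistable $\alpha_B$-twisted sheaf
with Mukai vector $re^B$.
\end{theorem}

Yoshioka deforms to an untwisted surface and then appeals to the
existence theorem for untwisted stable sheaves \cite{M2,Y2}. The usual
proof of the latter passes to elliptic K3 surfaces and studies when
Fourier--Mukai transforms preserve stability. Bottini's more recent
proof \cite{Bo} replaces this study by wall-crossing and Bridgeland
stability in families. The twistor construction of twisted bundles in
\cite{Bu} also starts from the untwisted existence theorem.

None of this is needed if one allows all B-fields at once and argues
by induction on $r$. After an integral shift of $B$ we have
$-2<B^2<0$. On a deformation of $X$ where $B$ is algebraic, this
inequality says that the reflection in $v(\ko)$ lowers the rank of
$re^B$. So one spherical twist turns a sheaf given by induction into a
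simple sheaf with the required Mukai vector. Its stability need not be
checked, since it becomes semistable on a surface of Picard number
one. The induction starts with the ideal sheaf of a point.

The reduction of Theorem \ref{main} to Theorem \ref{exist} also
becomes shorter. We take moduli spaces on both $X$ and $X'$, which
removes the moduli spaces of torsion sheaves and the elliptic
fibrations used in \cite{HS2}.

We take for granted the period theory of K3 surfaces
\cite[Ch.\ 6--8]{H2} and the general theory of twisted sheaves and
their Fourier--Mukai transforms. The results quoted from the latter
are stated in Sections \ref{Exas} and \ref{Fam}. None of them asserts
that a moduli space is non-empty.

\medskip

{\bf Credits:} To my knowledge, the new part is the induction in steps
one and four. Step two is Mukai's argument \cite[\S\S2, 3]{M2}, and the
idea of obtaining stability by deforming to Picard number one goes
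back to him and to Kuleshov \cite{Ku}. Step three is the type of
deformation argument used in \cite{Y3}. Evaluation maps of sheaves of
small degree are treated as in \cite{Y1}. Example iv) follows
\cite{M2,Cal,Y3} and, for the orientation, \cite{HS1}. Step five is the
standard argument of \cite{Or,HLOY,HS2}. A common moduli space for the
two sides is also used by Guo and Zhang \cite{GZ} for cubic fourfolds.

\section{Examples}\label{Exas}

We first recall the formalism of \cite{HS1}. The lattice
$\widetilde H(X,B,\IZ)$ is $H^*(X,\IZ)$ with the pairing
$\langle(r,\ell,s),(r',\ell',s')\rangle=\ell.\ell'-rs'-r's$. Its
$(2,0)$-part is spanned by $e^B\sigma$, where $\sigma$ spans
$H^{2,0}(X)$. So its rational $(1,1)$-classes form the space
$$N(X,B)=e^B\,(\IQ\oplus\NS(X)_\IQ\oplus\IQ).$$
The positive directions are oriented by the real and imaginary parts
of $e^B\sigma$ and $e^{\beta+i\omega}$, for any
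$\beta\in B+\NS(X)_\IR$ and any $\omega$ in the positive cone. We write
$\pt=(0,0,1)$ and call an integral class of square $-2$ a root.

The twisted Chern character $\ch^B$ is additive, and multiplicative
under tensor products. The Mukai vector
$v^B(E)=\ch^B(E)\sqrt{{\rm td}(X)}$ is an integral class in $N(X,B)$,
and $\chi(E,F)=-\langle v^B(E),v^B(F)\rangle$. Fourier--Mukai
transforms between smooth projective varieties with B-fields act
functorially on rational cohomology, and equivalences between K3
surfaces act by Hodge isometries. We say that a Hodge isometry
\emph{lifts} if it arises in this way. Such isometries are closed under
composition and inversion.

\medskip

i) The shift functor lifts $-{\rm id}$, which preserves the
orientation. An isomorphism $f:X\cong X'$ lifts
$f_*:\widetilde H(X,B,\IZ)\cong\widetilde H(X',f_*B,\IZ)$.

\medskip

ii) Suppose that $b\in H^2(X,\IZ)$ and $B'-B-b\in\NS(X)_\IQ$. Then
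$\alpha_{B'-B}$ is trivial, so there is an $\alpha_{B'-B}$-twisted line
bundle $L$. We have $\ch^{B'-B}(L)=e^c$ for an integral class
$c\in B'-B+\NS(X)_\IQ$. Since $b-c\in\NS(X)$, we can arrange $c=b$ by
tensoring $L$ with an ordinary line bundle. Thus
$$L\otimes(~~):{\bf Coh}(X,\alpha_B)\cong{\bf Coh}(X,\alpha_{B'})$$
lifts $e^b:\widetilde H(X,B,\IZ)\cong\widetilde H(X,B',\IZ)$.

\medskip

iii) If $\Ext^*(S,S)\cong\IC\oplus\IC[-2]$, the spherical twist
$$T_S:F\mapsto{\rm Cone}\big({\rm R}\Hom(S,F)\otimes S\to F\big)$$
is a Fourier--Mukai autoequivalence. It lifts the reflection
$v\mapsto v+\langle v,v^B(S)\rangle v^B(S)$. See \cite{ST} or
\cite[\S8.1]{H1}; the proof is the same for twisted sheaves. We use
this for $S=\ko_X$ when $B=0$, and for a twisted line bundle on a
smooth rational curve $R\subset X$. The latter exists because
$H^2(R,\ko_R^*)=0$, and its Mukai vector is $(0,[R],*)$.

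\medskip

iv) Let $r=r(B)$ be as in Theorem \ref{exist} and put $w_B=re^B$. This
vector is primitive and isotropic. Conversely, a primitive isotropic
vector $(r,\ell,s)$ with $r>0$ equals $w_{\ell/r}$. A \emph{sheaf of
type $B$} is an $\alpha_B$-twisted coherent sheaf $E$ with
$v^B(E)=w_B$. For a subsheaf $F\subset E$ write
\begin{equation}\label{inv}
v^B(F)=e^B(p,\xi,s),\qquad\xi\in\NS(X)_\IQ.
\end{equation}
We call $E$ \emph{$H$-semistable} if $(\xi.H,s)\leq(0,0)$
lexicographically for all $F$. By Riemann--Roch, this is Gieseker
semistability for the polynomial $\chi(G^\vee\otimes E(nH))$, where $G$
is any twisted vector bundle such that the degree two part of
$e^{-B}v^B(G)$ is a multiple of $H$. Tensoring an arbitrary twisted
bundle with a suitable ordinary one, we even find a $G$ for which this
part is zero. We fix such a $G$.

\smallskip

{\it Suppose that $H$-semistable sheaves of type $B$ exist for every
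ample $H$. Then there are a projective K3 surface $M$, a class
$C\in H^2(M,\IQ)$ and a Fourier--Mukai equivalence
$\Phi:\Db(M,\alpha_C)\cong\Db(X,\alpha_B)$ such that $\Phi_*$
preserves the orientation and $\Phi_*(\pt)=w_B$.}

\smallskip

To see this, note that a strictly semistable $E$ has a stable subsheaf
$F$ with $0<p<r$ and $\xi.H=s=0$. Here $r\xi$ is integral, and
$\xi\neq0$ by the minimality of $r$. Also $\xi^2=-\chi(F,F)\geq-2$,
and $\xi^2<0$ by the Hodge index theorem. The hyperplanes $\xi^\perp$
with $r\xi\in\NS(X)$ and $-2\leq\xi^2<0$ are locally finite in the
ample cone. We choose $H$ outside them, so that every semistable sheaf
of type $B$ is stable.

Let $M$ be a connected component of the moduli space of these sheaves.
By Section \ref{Fam}, {\bf 1} and {\bf 2}, it is smooth and projective
and carries a twisted universal sheaf $\ke$. Its tangent spaces
$\Ext^1(E,E)$ have dimension two, and Serre duality gives a nowhere
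vanishing two-form \cite{M1}. So $M$ is a K3 or an abelian surface. In
both cases $H^3(M,\IZ)$ is torsion free, so $\ke$ is
$\alpha_C^{-1}\boxtimes\alpha_B$-twisted for some $C$. Let $\Phi$ be
the transform with kernel $\ke$.

Between surfaces with trivial canonical bundle, a twisted transform
whose kernel is a flat family of simple sheaves $E_m$ is an equivalence
if $\Ext^*(E_m,E_{m'})=0$ for $m\neq m'$ \cite[Thm.\ 3.2.1]{Cal}. In
our case $\Hom$ and $\Ext^2$ vanish by stability and duality, and then
$\Ext^1$ vanishes because $\langle w_B,w_B\rangle=0$. So $\Phi$ is an
equivalence, with $\Phi_*(\pt)=w_B$. In particular
$\dim H^*(M,\IQ)=24$, and $M$ is a K3 surface.

For the orientation put $\varphi=\Phi_*^{-1}$ and
$$y_n=v^B(G(-nH))=e^B(k,-nkH,s_n),\qquad s_n=s_0+kn^2H^2/2.$$
For $n\gg0$, the sheaf $V_n={\rm pr}_{M*}(G^\vee\otimes\ke(nH))$ is
locally free of rank $rs_n$, and $\Phi^{-1}(G(-nH))=V_n^\vee$ by
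duality. For $m\gg n\gg0$ we have
$$y_n/s_n-y_m/s_m=e^B(*,-cH,0)\quad\text{with }c>0.$$
The image of this class under $\varphi$ has rank zero. Its degree two
part is a positive multiple of ${\rm c}_1(V_n^\vee\otimes V_m)$, which
is ample by Section \ref{Fam}, {\bf 1}. As $\varphi(e^B)=\pt/r$, we get
$\varphi(e^BH)=(0,-A,*)$ with $A$ ample. The class $\varphi(\pt)$ has
rank $-\langle\pt,w_B\rangle=r$. Hence the isotropic vector
$\varphi(e^{B+iH})$ equals $-\lambda e^{\beta+iA/\lambda}$, with
$\lambda=rH^2/2>0$ and $\beta\in C+\NS(M)_\IR$. So $\varphi$ preserves
the orientation.

\section{The proof}

The first four steps prove Theorem \ref{exist} and the last two deduce
Theorem \ref{main}. Let $(X,H,B)$ be as in Theorem \ref{exist}. We may
take $H$ primitive, and we put $\Lambda=H^2(X,\IZ)$.

\medskip

{\bf 1st step.} {\it If $B\notin\Lambda$, there is an $x\in B+\Lambda$
with $-2<x^2<0$ and $x.H>0$ such that no root in $\IQ H+\IQ x$ is
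orthogonal to any of the classes}
$$H_\tau=H+\tau x,\qquad 0\leq\tau<\tau_0:=-(x.H)/x^2.$$

The unimodular lattice $\Lambda$ is generated by isotropic vectors, so
there is a primitive isotropic $u$ with $B.u\notin\IZ$. Choose
$x\in B+\Lambda$ with $0<x.u<1$. The numbers $(x+nu)^2=x^2+2n(x.u)$,
$n\in\IZ$, are spaced less than $2$ apart. So we can arrange
$-2<x^2<0$.

The non-degenerate space $x^\perp\subset\Lambda_\IQ$ meets every
totally isotropic plane, so it is isotropic and hence spanned by
isotropic vectors. Pick an isotropic $u'\in\Lambda\cap x^\perp$ with
$u'.H>0$. The line $x^\perp\cap(\IQ H+\IQ x)$ is positive, so $H,x,u'$
are linearly independent. The coordinates in this basis of all lattice
vectors in their span have a common denominator $K$. Now replace $x$
by $x+nu'$ with $n\gg0$. Then $x^2$ is unchanged, $x.H>2K^2$, and
$px-qH\in\Lambda$ implies $p,q\in\frac1K\IZ$.

Suppose that a root $\delta=px-qH$ is orthogonal to $H_\tau$. Both
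$x.H_\tau$ and $H.H_\tau$ are positive, so we may assume $p,q>0$. As
$\delta+qH_\tau=(p+q\tau)x$, we get the contradiction
$$-2=\delta.(\delta+qH_\tau)=(p+q\tau)\big(px^2-q(x.H)\big)
<-pq\,(x.H)<-2.$$

\medskip

{\bf 2nd step.} {\it On a projective K3 surface of Picard number one,
every simple sheaf $E$ of type $B$ is semistable.}

Suppose not. Let $F$ be the torsion subsheaf of $E$ if this is
non-zero, and the maximal destabilizing subsheaf otherwise. Put
$Q=E/F$. Then $\Hom(F,Q)=0$ and, by duality, $\Ext^2(Q,F)=0$. So in the
spectral sequence of the filtration $F\subset E$ converging to
$\Ext^*(E,E)$, no differential enters or leaves
$\Ext^1(F,F)\oplus\Ext^1(Q,Q)$. This gives Mukai's inequality
$$\dim\Ext^1(F,F)+\dim\Ext^1(Q,Q)\leq\dim\Ext^1(E,E)=2.$$
Now $v^B(F)^2\leq\dim\Ext^1(F,F)-2$, and likewise for $Q$. With the
notation \eqref{inv}, the two numbers
$$v^B(F)^2=\xi^2-2ps\qquad\text{and}\qquad v^B(Q)^2=\xi^2+2(r-p)s$$
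are therefore non-positive and not both zero. If $0<p<r$, this
contradicts $(r-p)\,v^B(F)^2+p\,v^B(Q)^2=r\xi^2\geq0$. If $p=0$, it
forces $\xi=0$. Then $F$ has finite length $s>0$ and
$v^B(Q)^2=2rs>0$, again a contradiction.

\medskip

{\bf 3rd step.} By the Torelli theorem and the surjectivity of the
period map, the $\Lambda$-marked K3 surfaces on which $H$ is ample are
parametrized by the points $[\sigma]\in\IP(H^\perp\otimes\IC)$ with
$\sigma^2=0$, $\sigma.\bar\sigma>0$ and $\sigma.\delta\neq0$ for all
roots $\delta\in H^\perp$. These form a complex manifold with two
components, exchanged by conjugation. Let $\Omega$ be the component
containing $X$, and write $X_t$ for the surface given by $t\in\Omega$.

\smallskip

{\it If some $X_t$ carries a simple sheaf of type $B$, then every $X_t$
carries an $H$-semistable sheaf of type $B$.}

\smallskip

Indeed, by Section \ref{Fam}, {\bf 3}, the locus $U\subset\Omega$ where
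a simple sheaf of type $B$ exists is open, and the locus $Z$ where a
semistable one exists is closed and analytic. The points of Picard
number one are dense in $U$, and they lie in $Z$ by step two. So $Z$
contains the non-empty open set $U$, and $Z=\Omega$.

\medskip

{\bf 4th step.} We prove Theorem \ref{exist} for all $(X,H,B)$ by
induction on $r$. If $r=1$, then $B$ is integral. The ideal sheaf of a
point has Mukai vector $(1,0,0)$, and example ii) turns it into a
semistable sheaf of type $B$.

Let $r>1$ and take $x$ as in step one. Then
$$re^x=e^{x-B}w_B=(r,rx,-r_1)$$
is integral, primitive and isotropic, and $r_1=-rx^2/2$ satisfies
$$0<r_1<r.$$
Its reflection in $v(\ko)=(1,0,1)$ is $(r_1,rx,-r)=w_{B_1}$, where
$B_1=rx/r_1$.

The orthogonal complement of $\IQ H+\IQ x$ has signature $(2,18)$. By
step one with $\tau=0$, a very general period in it, or its conjugate,
defines a surface $Y$ in $\Omega$ with $\NS(Y)_\IQ=\IQ H+\IQ x$. The
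segment $H_\tau$, $0\leq\tau\leq\tau_0$, lies in the positive cone of
$Y$, since $H_\tau^2=H^2+\tau(x.H)+\tau(x.H_\tau)$. By step one it meets
no wall before $\tau_0$, so $H_\tau$ is ample for $\tau<\tau_0$.

For non-zero nef classes $D\in\NS(Y)$, the numbers $D.H$ and
$D.H_{\tau_0}$ are positive and have bounded denominators. So
$D.H_\tau$ has a positive lower bound independent of $D$ and $\tau$. As
$x.H_{\tau_0}=0$, we can fix a rational $\tau<\tau_0$ with
\begin{equation}\label{small}
0<r(x.H_\tau)<D.H_\tau\quad\text{for all nef }0\neq D\in\NS(Y).
\end{equation}

Apply the induction hypothesis to $(Y,H_\tau,B_1)$. Since
$B_1\in\NS(Y)_\IQ$, example ii) with $b=0$ gives an ordinary torsion
free sheaf $F$ on $Y$ with $v(F)=(r_1,rx,-r)$ which is slope semistable
for $H_\tau$. We claim that
$$E=T_\ko(F)={\rm Cone}\big({\rm R}\Gamma(F)\otimes\ko\to F\big)$$
is a sheaf. This means that $H^2(F)=0$ and that the evaluation map
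$H^0(F)\otimes\ko\to F$ is injective.

First, $H^2(F)=\Hom(F,\ko)^*=0$ because $F$ has positive slope. Next,
let $I$ be the image of the evaluation map. It is torsion free and
globally generated, so $\det(I)$ is generated outside a finite set and
is therefore nef. Semistability gives
${\rm c}_1(I).H_\tau\leq r(x.H_\tau)$, so ${\rm c}_1(I)=0$ by
\eqref{small}. Now $k=\rk(I)$ general sections define a map
$\ko^k\to I\subset I^{\vee\vee}$ whose determinant is a non-zero
constant. Hence $I\cong\ko^k$. As $H^0(I)=H^0(F)$, the evaluation map
is injective.

The sheaf $E$ has Mukai vector $(r,rx,-r_1)=re^x$, and it is simple if
$F$ is, because $T_\ko$ is an equivalence. We can ensure this by the
choice of $\tau$. Condition \eqref{small} holds on an open interval,
and the corresponding rays $\IR_{>0}H_\tau$ fill an open subset of the
two-dimensional ample cone of $Y$. So we may take $H_\tau$ outside the
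hyperplanes of example iv) for $B_1$. Then the sheaf given by induction
is stable, and $F$ is simple.

Example ii) with $b=B-x$ turns $E$ into a simple sheaf of type $B$ on
$Y$. By step three, $X$ carries an $H$-semistable sheaf of type $B$.
This proves Theorem \ref{exist}. In particular, the hypothesis of
example iv) always holds.

\medskip

{\bf 5th step.} {\it Theorem \ref{main} holds if $g(\pt)=\pt$.}

The vector $g(1,0,0)$ is isotropic of rank one, so it equals $e^b$ with
$b\in H^2(X',\IZ)$. Thus $g=e^b\circ h$, where $h$ is the identity on
$H^0\oplus H^4$ and an isometry on $H^2$. That $g$ is a Hodge isometry
means that $h$ is a Hodge isometry on $H^2$ and that
$B'-h(B)-b\in\NS(X')_\IQ$. Since
$g(e^{B+i\omega})=e^{b+h(B)+ih(\omega)}$, the orientation hypothesis
says that $h$ preserves the positive cones.

Composing $g$ with the reflection attached in example iii) to a smooth
rational curve $R\subset X'$ keeps $\pt$ fixed and composes $h$ with the
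reflection in $[R]$. The group generated by these reflections acts
transitively on the chambers of the positive cone. So we may assume
that $h$ preserves the ample cones. Then $h=f_*$ for an isomorphism
$f:X\cong X'$ by the Torelli theorem, and $g=e^b\circ f_*$ lifts by
examples i) and ii).

\medskip

{\bf 6th step.} Let $g$ be arbitrary. The classes $e^\beta$ with
$\beta\in B+\NS(X)_\IQ$ span $N(X,B)$, so $g(w_\beta)$ has non-zero
rank for some such $\beta$. Replacing $g$ by $-g$ if necessary, we may
take this rank to be positive. Then $g(w_\beta)=w_{\beta'}$ with
$\beta'\in B'+\NS(X')_\IQ$. By example ii) with $b=0$ we may assume
$B=\beta$ and $B'=\beta'$. Let $\Phi$ and $\Phi'$ be the equivalences
of example iv) for $(X,B)$ and $(X',B')$. The Hodge isometry
$(\Phi'_*)^{-1}\circ g\circ\Phi_*$ preserves the orientation and sends
$\pt$ to $\pt$. It lifts by step five, and hence so does $g$.\qed

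\section{Twisted sheaves in families}\label{Fam}

Here are the general facts used above. Let $\kx\to S$ be a smooth
projective family of K3 surfaces over a smooth affine variety, possibly
a point. Let $H$ be a relatively ample line bundle and $\alpha$ a
torsion class in $H^2_{\text{\'et}}(\kx,{\mathbb G}_m)$. By Gabber's
theorem \cite[\S4.2]{CTS} there is an $\alpha$-twisted vector bundle
$G\neq0$ on $\kx$.

\medskip

{\bf 1.} Consider the twisted sheaves $E$ on the fibres which have a
given polynomial $\chi(G^\vee\otimes E(nH))$ and are Gieseker semistable
with respect to it. They have a coarse moduli space, possibly empty,
which is projective over $S$. This is the GIT construction, valid for
arbitrary projective families; see \cite[\S2]{Y3}, and also
\cite[Thm.\ 4.7]{Si} and \cite{L}.

Suppose that $S$ is a point and that a component $M$ consists of stable
sheaves. Then there is a universal sheaf $\ke$, twisted also by a
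Brauer class on $M$ \cite[\S2.3]{Y3}. With
$V_n={\rm pr}_{M*}(G^\vee\otimes\ke(nH))$, the line bundle
$\det(V_n^\vee\otimes V_m)$ is ample for $m\gg n\gg0$. Indeed, on the
Quot scheme $V_n$ is trivial, so this line bundle pulls back to a power
of the Pl\"ucker bundle $\det(V_m)$ that defines the GIT quotient
(cf.\ \cite[\S8.1]{HL}).

\medskip

{\bf 2.} The twisted coherent sheaves on the fibres form an algebraic
stack, locally of finite type over $S$ \cite{L}. The obstruction
${\rm ob}(E)$ to extending a deformation of $E$ over a small extension
of Artin rings lies in $\Ext^2(E,E)$. For an ordinary sheaf, its trace
is the obstruction to extending the determinant; see \cite{M1},
\cite[\S4.5]{HL} and, in families, \cite{L}.

Suppose that $E$ is simple and that $\det(G^\vee\otimes E)$ extends to a
line bundle on $\kx$. Since $H^1(\ko)=0$ on the fibre, every
infinitesimal deformation of this determinant is induced by that line
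bundle. Hence
$$\rk(G)\cdot{\rm tr}\,{\rm ob}(E)={\rm tr}\,{\rm ob}(G^\vee\otimes E)=0.$$
The trace $\Ext^2(E,E)\to H^2(\ko)$ is dual to $\IC\to\Hom(E,E)$, so it
is bijective. Therefore ${\rm ob}(E)=0$, and the stack is smooth over
$S$ at $E$.

\medskip

{\bf 3.} Finally, we check that in step three $U$ is open and $Z$ is
closed and analytic. Both assertions are local on $\Omega$. A small
ball $\Delta\subset\Omega$ around a point $t_0$ can be identified with
an analytic open subset of the base $S$ of a family as above, namely of
an \'etale chart of the moduli stack of polarized K3 surfaces
\cite[Ch.\ 5, 6]{H2}. By proper base change, the class of $rB$ in
$H^2(X_{t_0},\mu_r)$ extends to $\kx$ after $S$ is replaced by an \'etale
neighbourhood of $t_0$. Let $\alpha$ be the resulting Brauer class.
Over $\Delta$ it equals $\alpha_B$.

The class $e^{-B}\ch^B(G|_{X_t})$ is constant for $t\in\Delta$ and
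algebraic for all $t$. A very general $X_t$ has Picard number one, so
this class is a polynomial in $H$. Thus $G$ defines the semistability
of example iv) on each $X_t$. Moreover, $E$ is of type $B$ if and only
if $\ch(G^\vee\otimes E)$ is a certain fixed polynomial in $H$, and this
condition is open and closed in flat families.

By {\bf 1}, the set $Z\cap\Delta$ is therefore cut out by the image of a
projective $S$-scheme, so it is closed and analytic. If $E$ is simple
of type $B$, then $\det(G^\vee\otimes E)$ is a power of $H$, so {\bf 2}
applies. Smooth morphisms are open and simplicity is an open condition,
so $U\cap\Delta$ is open.

\end{document}
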